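\documentclass[a4paper,10pt]{amsart}

\usepackage[USenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\dual}[2]{\langle #1, #2 \rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}
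\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicities and convergence]{Peripheral multiplicities and convergence of eventually positive operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The peripheral eigenvalues of a positive matrix with spectral radius $1$, counted with algebraic multiplicity, form a union of cyclic groups. We prove the same for the peripheral spectrum of every uniformly eventually positive operator or $C_0$-semigroup on a Banach lattice. No growth or compactness condition is needed. The result contains both the cyclicity of the peripheral spectrum and a Niiro--Sawashima theorem for poles of any order.

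For individually eventually positive operators and semigroups, both of these consequences fail in general. We recover them on Banach lattices with order continuous norm, in the bounded case and in the case of a pole. We also extend two convergence theorems of Arora and Gl\"uck.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Eventual positivity}

The solutions of a linear evolution equation with positive initial data may change sign for a while and be positive from some time on. The systematic study of this behaviour in infinite dimensions began in \cite{DGKa,DGKb}, and its counterpart for the powers of a single operator was taken up in \cite{Glueck2017}. A basic question is how much of Perron--Frobenius theory survives when positivity is available only for large times.

\subsection*{Peripheral spectrum and long-time behaviour}

Two theorems govern the peripheral spectrum of a positive operator $T$ with spectral radius $1$. The first is \emph{cyclicity}: if $\lambda \in \sigma(T)$ is unimodular, then all its integer powers lie in $\sigma(T)$. For decades this was known only under growth conditions \cite[Section~V.4]{Schaefer}. Dobrick \cite{Dobrick} recently proved it in general, and generators of positive semigroups are treated in \cite{Boundary}. The second is the \emph{Niiro--Sawashima theorem}, in the form due to Lotz and Schaefer \cite{LotzSchaefer}: if $1$ is a Riesz point of $T$, then so is every peripheral spectral value.

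Under uniform eventual positivity, cyclicity was proved for power bounded operators by Gl\"uck \cite[Theorem~7.1]{Glueck2017} and for bounded semigroups by Arora \cite{Arora}. Arora and Gl\"uck \cite[Theorem~4.1]{AG} proved a Niiro--Sawashima theorem for first order poles and used it to study convergence to equilibrium. They asked whether the pole order matters \cite[Remarks~4.2(b)]{AG}, and whether individual eventual positivity suffices for their strong convergence theorem \cite[Remark~3.4]{AG}. The second question was raised for cyclicity in \cite[Remark~7.3(b)]{Glueck2017}.

\subsection*{Contributions of this article}

We answer these questions by means of the following results.

\begin{enumerate}[(i)]
\item Theorem~\ref{thm:main} determines the peripheral spectrum, together with its algebraic multiplicities, of an arbitrary uniformly eventually positive operator or semigroup. It implies that the multiplicity of $\lambda^k$ is at least that of $\lambda$, and that the peripheral essential spectrum is cyclic. To our knowledge, this is new in such generality even for positive operators. The proof is in Section~\ref{sec:uniform}.

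\item Cyclicity and the Niiro--Sawashima theorem both fail under individual eventual positivity (Example~\ref{ex:c}). If the norm is order continuous, as on $L^p$ for $1 \le p < \infty$, then the Niiro--Sawashima theorem holds for poles of every order, and cyclicity holds in the bounded case and in the case of a pole (Section~\ref{sec:individual}).

\item In Section~\ref{sec:convergence} we remove the boundedness and finite rank assumptions from the uniform convergence theorems of \cite{AG}. We also prove the strong convergence theorem of \cite{AG} under individual eventual positivity, on every Banach lattice.
\end{enumerate}

\subsection*{Some terminology}

Throughout, $E$ is a complex Banach lattice, $\bbD$ is the open unit disc, $\bbT$ is the unit circle, and $\calU$ is a free ultrafilter on $\bbN$. We write $r(T)$ for the spectral radius, $s(A)$ for the spectral bound and $\omega(A)$ for the growth bound.

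A family $(T_t)$ in $\calL(E)$, indexed by large integers or large real numbers, is \emph{individually eventually positive} if for each $x \ge 0$ we have $T_t x \ge 0$ for all sufficiently large $t$. It is \emph{uniformly eventually positive} if $T_t \ge 0$ for all sufficiently large $t$. For a single operator these notions refer to its powers.

A \emph{Riesz point} of a closed operator $B$ is a pole of the resolvent $\Res(\cdot,B)$ with finite-dimensional spectral space. The \emph{multiplicity} $m(z,B)$ is $0$ if $z \notin \sigma(B)$, the dimension of the spectral space if $z$ is a Riesz point, and $\infty$ otherwise. For a bounded operator $S$ with $r(S) \le 1$ we put $\mu(S) := m(1,S)$; the appendix collects the properties of $\mu$. Finally, $\#M \in \bbN_0 \cup \{\infty\}$ is the number of elements of a set $M$.

\section{A Frobenius theorem for eventually positive operators and semigroups}
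\label{sec:main}

We treat discrete and continuous time together. In the \emph{discrete case}, $T_t = T^t$ for an operator $T \in \calL(E)$ with $r(T) = 1$. In the \emph{continuous case}, $T_t = e^{tA}$ is a $C_0$-semigroup on $E$ with $s(A) = 0$. Other positive spectral radii and finite spectral bounds are covered by rescaling.

\begin{theorem}[Peripheral multiplicities]
\label{thm:main}
Assume one of the following.
\begin{itemize}
\item[\upshape (U)] The family $(T_t)$ is uniformly eventually positive.
\item[\upshape (I)] The family $(T_t)$ is individually eventually positive and $E$ has order continuous norm. Moreover, $(T_t)$ is bounded, or $r(T)$ (respectively $s(A)$) is a pole of the resolvent.
\end{itemize}
In the discrete case there is a family $(G_j)$ of cyclic subgroups of $\bbT$ such that
\[
m(\lambda,T) = \#\{j : \lambda \in G_j\} \qquad \text{for all } \lambda \in \bbT.
\]
In the continuous case there is a family $(G_j)$ of cyclic subgroups of $i\bbR$ such that
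\[
m(i\beta,A) = \#\{j : i\beta \in G_j\} \qquad \text{for all } \beta \in \bbR.
\]
\end{theorem}

The family may be infinite and may contain repetitions. We note two consequences.

\begin{corollary}[Cyclicity]
\label{cor:cyclic}
Under {\upshape (U)} or {\upshape (I)} we have $m(\lambda^k,T) \ge m(\lambda,T)$, respectively $m(ik\beta,A) \ge m(i\beta,A)$, for all $\lambda \in \bbT$, $\beta \in \bbR$ and $k \in \bbZ$. In particular, the peripheral spectrum is cyclic, and so is the set of peripheral spectral values that are not Riesz points.
\end{corollary}

\begin{corollary}[Niiro--Sawashima for arbitrary pole order]
\label{cor:ns}
Let $(T_t)$ be uniformly eventually positive, or individually eventually positive on a space with order continuous norm. Suppose that $r(T)$, respectively $s(A)$, is a Riesz point of multiplicity $d$ and pole order $p$.

Then every peripheral spectral value is a Riesz point of multiplicity at most $d$ and pole order at most $p$. Counted with multiplicity, the peripheral spectrum is the union of exactly $d$ finite subgroups of $\bbT$, respectively of $d$ groups $i\beta_j\bbZ$ with $\beta_j \ge 0$.
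\end{corollary}

Only the bound on the pole order needs a further argument, which is given after Lemma~\ref{lem:baire}.

\begin{remarks}
(a) The conclusion of Theorem~\ref{thm:main} cannot be strengthened. The support of a peripheral multiplicity function is closed, and its points of finite multiplicity are isolated in it. Conversely, suppose that the counting function of a non-empty family $(G_j)$ has these two properties. Let time act by translation on $L^2(\widehat{G}_j)$, where $\widehat{G}_j$ is the compact dual of the discrete group $G_j$. The $\ell^2$-sum of these actions is positive and unitary, and the characters form an orthonormal basis of eigenvectors. Its multiplicity function is therefore the given counting function.

(b) For positive matrices the theorem goes back to Frobenius. For positive operators whose spectral radius is a Riesz point, it is implicit in the reduction to irreducible operators in \cite{LotzSchaefer}. Under (U), the finiteness of the multiplicities in Corollary~\ref{cor:ns} could also be obtained by combining Lemma~\ref{lem:averages} below with domination results for the essential spectral radius \cite{RaebigerWolff}.

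(c) Example~\ref{ex:c} shows that order continuity cannot be omitted from (I). We have not been able to decide whether the last sentence of (I) can be omitted.
\end{remarks}

The rest of this section prepares the proof. Let $\bbS = \bbZ$ in the discrete case and $\bbS = \bbR$ in the continuous case. Let $\Gamma$ be the group of characters $\chi(t) = \lambda^t$, respectively $\chi(t) = e^{i\beta t}$, of $\bbS$, with neutral element $\one$. We identify $\chi$ with $\lambda$, respectively $i\beta$, and write $m(\chi)$ for its multiplicity.

\begin{lemma}
\label{lem:reduction}
The conclusion of Theorem~\ref{thm:main} follows from these two assertions:
\begin{itemize}
\item[\upshape (E)] If $m(\chi^k) < \infty$ for some $k \in \bbZ$, then $m(\chi) < \infty$.
\item[\upshape (F)] There is a family $(G_j)$ of subgroups of $\Gamma$ such that $m(\chi) = \#\{j : \chi \in G_j\}$ whenever $m(\chi) < \infty$.
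\end{itemize}
\end{lemma}

\begin{proof}
Put $K = \{\chi : m(\chi) = \infty\}$ and discard the groups $G_j$ that lie in $K$. By (F), each remaining group lies in the peripheral spectrum and contains a Riesz point. It is thus discrete, and hence cyclic. Now add, for each $\chi \in K$, infinitely many copies of the group generated by $\chi$. By (E) these groups lie in $K$.
\end{proof}

Next we replace the semigroup by averages over large times. Given $0 < t_0 \in \bbS$, define a probability measure $\nu$ on $\bbS \cap [t_0,\infty)$ by
\[
\nu = \tfrac12(\delta_{t_0} + \delta_{t_0+1}), \qquad \text{respectively} \qquad \mathrm{d}\nu(t) = a e^{-a(t-t_0)} \dx t,
\]
where $a > \omega(A) \ge 0$ is fixed. For $b \in C_b(\bbS)$ and $\chi \in \Gamma$ put
\begin{equation}
\label{eq:averages}
\Phi(b) = \int b(t)\, T_t \dx\nu(t), \qquad V_\chi = \Phi(\overline\chi), \qquad W = V_{\one},
\end{equation}
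the integral being strong. Then $V_\chi^l = \int \overline{\chi(t)}\, T_t \dx\nu^{*l}(t)$, and $\nu^{*l}$ is supported in $[lt_0,\infty)$.

Let $\calB$ be the strong closure of the span of all $T_t$. This is a commutative unital Banach algebra. A closed subspace that is invariant under $T_t$ for all $t \ge t_0$ is invariant under $T_{t_0}\calB$. We put $\Delta = T - I$, respectively $\Delta = A$. The next lemma uses no positivity.

\begin{lemma}
\label{lem:averages}
Let $\chi \in \Gamma$.
\begin{enumerate}[\upshape (a)]
\item We have $\sigma(V_\chi) \subseteq \bbD \cup \{1\}$ and $\mu(V_\chi) = m(\chi)$.
\item If $\chi$ is a pole of the resolvent of $T$, respectively $A$, then $1$ is a pole of $\Res(\cdot,V_\chi)$ with the same order and the same spectral projection $P$. For $\chi = \one$, the operators $(W-I)^jP$ and $\Delta^jP$ have the same kernel for each $j \ge 0$.
\item For each $0 \le t \in \bbS$ there is $L \in T_{t_0}\calB$ with $(\chi(t)I - T_t)V_\chi = L(I - V_\chi)$.
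\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $T_t$ by $\overline{\chi(t)}\,T_t$, we may assume that $\chi = \one$. Put $C = T$, respectively $C = a\Res(a,A)$. We claim that $\sigma(W) \subseteq \bbD \cup \{1\}$ and that
\begin{equation}
\label{eq:factor}
I - W = H(I - C) \qquad \text{for an invertible element } H \text{ of } \calB.
\end{equation}

In the discrete case, $W = q(T)$ with $q(z) = z^{t_0}(1+z)/2$. We have $\abs{q} < 1$ on $\overline{\bbD} \setminus \{1\}$ and $q'(1) \ne 0$. Thus the polynomial $(1-q(z))/(1-z)$ has no zeros in $\overline{\bbD}$, and the claim follows.

In the continuous case, $W = T_{t_0}C$. With $M_t = \int_0^t T_s \dx s$ we have
\begin{equation}
\label{eq:Mt}
(I - T_t)C = aM_t(I-C),
\end{equation}
so the identity in \eqref{eq:factor} holds for $H = I + aM_{t_0}$. The algebra $\calB$ contains $\Res(w,A)$ for $\re w > \omega(A)$, and by the identity theorem for all $\re w > 0$. Let $\varphi$ be a character of $\calB$. If $\varphi(C) = 0$, then $\varphi(W) = 0$ and $\varphi(H) = 1$. Otherwise $\varphi(C) = a/(a-z)$ for some $z \in \bbC$, and the resolvent identity rules out $\re z > 0$. The map $t \mapsto T_tC^2$ is norm differentiable with derivative $aT_t(C-I)C$. Hence $\varphi(T_t) = e^{tz}$ and
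\[
\varphi(W) = \frac{a e^{t_0 z}}{a-z}.
\]
If $z \ne 0$, then $\abs{\varphi(W)} < 1$ and so $\varphi(H) \ne 0$. If $z = 0$, then $\varphi(W) = 1$ and $\varphi(M_{t_0}) = \int_0^{t_0} \varphi(T_sC) \dx s = t_0$, so again $\varphi(H) \neq 0$. This proves the claim.

By \eqref{eq:factor}, the operators $(I-W)^j$ and $(I-C)^j$ have the same kernel and the same range for each $j$. Poles, their orders and their spectral projections are determined by these spaces. In the continuous case, these data for $C$ at $1$ agree with those for $A$ at $0$ \cite[Theorem~IV.1.13 and Proposition~IV.1.18]{EN}, and $(C-I)^jP = \Res(a,A)^jA^jP$. This gives (a) and (b). Finally, $(I-T_t)W \in T_{t_0}\calB(I-C)$, by \eqref{eq:Mt} or by a geometric sum. So (c) follows from \eqref{eq:factor}.
\end{proof}

\section{Multiplicities under eventual positivity I}
\label{sec:uniform}

In this section we prove Theorem~\ref{thm:main} under (U). We use only one feature of the map $\Phi$ in \eqref{eq:averages}, and we isolate it because it passes to ideals and quotients.

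A \emph{system} on a complex Banach lattice $E$ is a linear map $\Phi: C_b(\bbS) \to \calL(E)$ such that $\Phi(b) \ge 0$ for $b \ge 0$ and $r(\Phi(\one)) \le 1$. Such a map is bounded and satisfies
\begin{equation}
\label{eq:modulus}
\abs{\Phi(b)x} \le \Phi(\abs{b})\abs{x}.
\end{equation}
To see this, approximate $b$ and $\abs b$ by $\sum c_ie_i$ and $\sum \abs{c_i}e_i$, where $c_i \in \bbC$ and $(e_i)$ is a finite partition of unity. In particular, $r(\Phi(\overline\chi)) \le 1$, and we may define $m_\Phi(\chi) = \mu(\Phi(\overline\chi))$ for $\chi \in \Gamma$.

\begin{proposition}
\label{prop:systems}
Let $\Phi$ be a system.
\begin{enumerate}[\upshape (a)]
\item We have $m_\Phi(\chi) \le m_\Phi(\chi^k)$ for all $\chi \in \Gamma$ and $k \in \bbZ$.
\item If $0 < m_\Phi(\chi) < \infty$, then $m_\Phi = \one_G + m_{\Phi_1}$ for a subgroup $G \ni \chi$ of $\Gamma$ and a system $\Phi_1$ on some Banach lattice.
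\end{enumerate}
\end{proposition}

The following lemma carries the argument. Its first two steps adapt two ideas of Dobrick \cite{Dobrick}: twisting by the signum of an eigenvector gives a positive minorant of spectral radius $1$, and Vesentini's theorem compares peripheral spectra along holomorphic families. We apply the comparison to multiplicities, and this allows us to split off a subquotient on which the twist is trivial.

\begin{lemma}[Splitting]
\label{lem:splitting}
Let $\Phi$ be a system and $\chi \in \Gamma$. Suppose that $m_\Phi(\chi) \ge 1$ and that $m_\Phi(\chi^k) < \infty$ for some $k \in \bbZ$. Then there are systems $\Phi_0$ and $\Phi_1$, on suitable Banach lattices, such that
\[
m_\Phi = m_{\Phi_0} + m_{\Phi_1}, \qquad m_{\Phi_0}(\one) = 1, \qquad m_{\Phi_0}(\chi\eta) = m_{\Phi_0}(\eta) \quad \text{for all } \eta \in \Gamma.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Twisting.} By Proposition~\ref{prop:mu}(a) we may pass to the bidual of the ultrapower $E^\calU$. So we may assume that $E$ is Dedekind complete and that $\Phi(\overline\chi)f = f$ for some $f \ne 0$. Put $W = \Phi(\one)$.

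There is an invertible operator $U$ with $U\abs f = f$ and $\abs{Ux} = \abs x$ for all $x$ \cite[Appendix~A]{Dobrick}. It is a unimodular element of the centre of $E$. By Freudenthal's spectral theorem, it is a norm limit of finite sums $\sum_i \omega_iP_i$, where $\omega_i \in \bbT$ and the $P_i$ are disjoint band projections with sum $I$.

For $b \in C_b(\bbS)$ and a trigonometric polynomial $g(\zeta) = \sum_l c_l\zeta^l$ on $\bbT$, set
\[
\Psi(b,g) = \sum_l c_l\, U^{-l}\Phi(b\overline\chi^{\,l})U^l, \qquad \Psi(g) = \Psi(\one,g).
\]
If $U$ is replaced by $\sum_i\omega_iP_i$, the first expression becomes
\[
\sum_{i,j} P_i\,\Phi\big(b \cdot g(\overline{\omega_i}\,\omega_j\overline\chi)\big)P_j .
\]
Using \eqref{eq:modulus} and passing to the limit, we obtain
\begin{equation}
\label{eq:twist}
\abs{\Psi(b,g)x} \le \Psi(g_0)\abs x \qquad \text{whenever } \abs b \le 1 \text{ and } \abs g \le g_0 .
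\end{equation}
Taking $g_0$ constant shows that $\Psi(b,\cdot)$ extends continuously to $C(\bbT)$, and \eqref{eq:twist} holds for the extension. In particular, $\Psi$ is positive, $\Psi(1) = W$, and $r(\Psi(g)) \le 1$ whenever $\norm{g}_\infty \le 1$.

\smallskip
\emph{Step 2: A minorant for which $1$ is a Riesz point.} Let
\[
h(\zeta) = \tfrac14(3 + \re\zeta), \qquad S = \Psi(h), \qquad D = \Psi(1-h) = W - S.
\]
Then $\frac12W \le S \le W$. We have $\Psi(\zeta)\abs f = U^{-1}\Phi(\overline\chi)f = \abs f$, and taking real parts gives $\Psi(\re\zeta)\abs f = \abs f$. As $h \ge \re\zeta$, it follows that $S\abs f \ge \abs f$. Hence $r(S) = 1$, and $1 \in \sigma(S)$ since $S$ is positive. We claim that
\begin{equation}
\label{eq:comparison}
\mu(S) \le \mu(\Psi(g)) \qquad \text{for all } g \in C(\bbT) \text{ with } g(1) = 1 = \norm{g}_\infty .
\end{equation}

Suppose first that $g = h$ in a neighbourhood of $1$. Outside this neighbourhood, $h \le 1-\delta$ for some $\delta > 0$. So $g_z = h + z(g-h)$ satisfies $\norm{g_z}_\infty \le 1$ whenever $\abs{z-t} < (1-t)\delta/2$ for some $t \in [0,1)$. These $z$ form a connected open set that contains $[0,1)$. By Proposition~\ref{prop:mu}(d), $\mu(\Psi(g_t)) = \mu(S)$ for all $t \in [0,1)$. Letting $t \uparrow 1$, we get \eqref{eq:comparison} from Proposition~\ref{prop:mu}(c). A general $g$ is a uniform limit of functions of the kind just treated, obtained by gluing $h$ and $g$ with a cut-off function. Another application of Proposition~\ref{prop:mu}(c) proves the claim.

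Since $\Psi(\zeta^k)$ is similar to $\Phi(\overline\chi^{\,k})$, we conclude that $1 \le \mu(S) \le m_\Phi(\chi^k) < \infty$.

\smallskip
\emph{Step 3: Two invariant ideals.} The leading Laurent coefficient of $\Res(\cdot,S)$ at $1$ is positive and non-zero, and it maps into $\Fix S$. Thus $\Fix S \cap E_+$ is a non-zero closed pointed cone in a finite-dimensional space. Let $u$ generate one of its extreme rays, and let $J$ be the closed ideal generated by $u$. It is invariant under $S$.

For $r > 1$, the operator $(r-1)\Res(r,S)$ maps $[0,u]$ into itself. So the pole of $\Res(\cdot,S|_J)$ at $1$ has order one, and its spectral projection maps $[0,u]$ into $[0,u] \cap \Fix S \subseteq \bbR u$. This projection is therefore $x \mapsto \varphi(x)u$ for a positive functional $\varphi \in J'$ with $\varphi(u) = 1$ and $\varphi \circ S = \varphi$. In particular, $\mu(S|_J) = 1$.

The closed ideal $N = \{x \in J : \varphi(\abs x) = 0\}$ is $S$-invariant and does not contain $u$. Since $W \le 2S$, both $J$ and $N$ are invariant under all $\Phi(b)$ and $\Psi(b,g)$. Being ideals, they are also invariant under $U$ and $U^{-1}$.

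\smallskip
\emph{Step 4: The twist is trivial on $J/N$.} For $z \in \bbD$, the operator $S + zD = \Psi(h + z(1-h))$ has spectral radius at most $1$. Proposition~\ref{prop:mu}(d) gives $\mu((S+zD)|_J) = 1$. For small $z$, the spectral projection $P(z)$ of $(S+zD)|_J$ at $1$ thus has rank one and depends continuously on $z$. Applying $\varphi$ to the identity $(S+zD)P(z)u = P(z)u$ yields $z\varphi(DP(z)u) = 0$. Dividing by $z$ and letting $z \to 0$, we get $\varphi(Du) = 0$. As $D \ge 0$, this means that $DJ \subseteq N$.

For each $\varepsilon > 0$ there is $c_\varepsilon > 0$ with $\abs{\zeta-1} \le \varepsilon + c_\varepsilon(1-h)$ on $\bbT$. By \eqref{eq:twist},
\[
\varphi\big(\abs{\Psi(\overline\eta,\zeta-1)x}\big) \le \varepsilon\varphi(W\abs x) \qquad (x \in J,\ \eta \in \Gamma).
\]
Hence $\Psi(\overline\eta,\zeta-1) = U^{-1}\Phi(\overline\chi\,\overline\eta)U - \Phi(\overline\eta)$ maps $J$ into $N$.

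Let $\Phi_0$ and $\Phi_1$ be the systems induced on $J/N$ and on $N \oplus E/J$. Then $m_\Phi = m_{\Phi_0} + m_{\Phi_1}$ by Proposition~\ref{prop:mu}(b), and we have just shown that $\Phi_0(\overline\chi\,\overline\eta)$ is similar to $\Phi_0(\overline\eta)$. Finally, $\Phi_0(\one)$ is the operator induced by $S$ on $J/N$. It fixes $u + N \ne 0$, so $1 \le m_{\Phi_0}(\one) \le \mu(S|_J) = 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:systems}]
(a) We may assume that $d = m_\Phi(\chi^k)$ is finite, and we use induction on $d$, for all systems at once. If $m_\Phi(\chi) = 0$, there is nothing to prove. Otherwise Lemma~\ref{lem:splitting} applies, and $m_{\Phi_0}(\chi) = m_{\Phi_0}(\chi^k) = 1$. So $d \ge 1$ and $m_{\Phi_1}(\chi^k) = d-1$. By induction, $m_\Phi(\chi) = 1 + m_{\Phi_1}(\chi) \le d$.

(b) Apply Lemma~\ref{lem:splitting} with $k = 1$. By (a) with $k = 0$, the function $m_{\Phi_0}$ is the indicator of a set $G$, and $G$ contains $\one$ and $\chi$. Let $\eta \in G$ and apply the lemma to $\Phi_0$ and $\eta$. The second summand of the resulting decomposition vanishes at $\one$, hence everywhere by (a). So $\eta G = G$, and $G$ is a group.
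\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under {\upshape (U)}]
Choose $t_0 > 0$ such that $T_t \ge 0$ for $t \ge t_0$. By Lemma~\ref{lem:averages}(a), the map $\Phi$ in \eqref{eq:averages} is a system and $m = m_\Phi$. So (E) follows from Proposition~\ref{prop:systems}(a).

The peripheral Riesz points are isolated, so we can list them as $\chi_1,\chi_2,\dots$. Apply Proposition~\ref{prop:systems}(b) repeatedly until the remainder vanishes at $\chi_1$, then until it vanishes at $\chi_2$, and so on. Each $\chi_n$ requires finitely many steps, and the remainders stay non-negative. The groups obtained in this way satisfy (F).
\end{proof}

\section{Multiplicities under eventual positivity II}
\label{sec:individual}

We turn to individual eventual positivity and begin with a counterexample. It rests on an observation used in \cite{DGKa}: on a space of continuous functions, strong convergence to a strongly positive projection forces individual eventual positivity.

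\begin{example}
\label{ex:c}
Let $E = c$ be the space of convergent sequences and let $\varphi(x) = \sum_{n \ge 1} 2^{-n}x_n$. The map $x \mapsto x - (\lim_n x_n)\one$ is an isomorphism of $\ker\varphi$ onto $c_0$ that preserves real vectors. It allows us to identify $E = \bbC\one \oplus \ker\varphi$ with $\bbC \oplus c_0$. Define a bounded real operator by
\[
A = 0 \oplus \bigoplus_{n \ge 1} \begin{pmatrix} -1/n & -1 \\ 1 & -1/n \end{pmatrix}.
\]
The semigroup is bounded and tends strongly to $0$ on $c_0$. Thus $e^{tA}x \to \varphi(x)\one$ in the supremum norm for each $x \in E$. If $0 \ne x \ge 0$, then $\varphi(x) > 0$, so the semigroup is individually eventually positive.

We have $\sigma(A) = \{0,i,-i\} \cup \{-1/n \pm i : n \in \bbN\}$, and $0$ is a Riesz point of multiplicity one. However, $i$ is not isolated in $\sigma(A)$, and $2i \notin \sigma(A)$. Likewise, $T = e^A$ is power bounded and individually eventually positive with $m(1,T) = 1$, but its peripheral spectrum is $\{1,e^{i},e^{-i}\}$ and $e^{i}$ is not a pole. So cyclicity and the Niiro--Sawashima theorem fail in both discrete and continuous time.
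\end{example}

Our strategy under (I) is as follows. Baire's theorem shows that the operators $T_t$ are positive up to an order bounded error (Lemma~\ref{lem:baire}). A chain of ideals reduces the problem to the case where $W$ is power bounded (Lemma~\ref{lem:chain}). We then prove (E) by factoring out the error, and (F) in a lattice of dual trajectories (Lemma~\ref{lem:trajectories}).

\begin{lemma}
\label{lem:baire}
Let $(T_t)$ be an individually eventually positive family on a complex Banach lattice $F$. Then there are $t_0 > 0$ and $u \in F_+$ such that, for all $t \ge t_0$, the operator $T_t$ is real and
\begin{equation}
\label{eq:baire}
\abs{T_tx} \le T_t(v + \norm v u) \qquad \text{whenever } \abs x \le v .
\end{equation}
\end{lemma}

\begin{proof}
The closed sets $\{y \in F_+ : T_ty \ge 0 \text{ for all } t \ge n\}$, for large $n \in \bbN$, cover $F_+$. By Baire's theorem, one of them, say for $n = t_0$, contains a set $\{y_0 + y : y \ge 0,\ \norm y \le \delta\}$ with $y_0 \ge 0$ and $\delta > 0$. Put $u = 2y_0/\delta$. Then $T_t(y + cu) \ge 0$ for all $t \ge t_0$, $y \ge 0$ and $c \ge \norm y/2$. In particular, $T_t$ is real. Now take $y = v - \re(\omega x)$ and $c = \norm v$, and form the supremum over $\omega \in \bbT$.
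\end{proof}

For our semigroup and this choice of $t_0$, integration of \eqref{eq:baire} against $\nu^{*l}$ gives
\begin{equation}
\label{eq:powers}
\abs{V_\chi^lx} \le W^l(v + \norm v u) \qquad (\abs x \le v,\ l \ge 1).
\end{equation}
Hence $\norm{V_\chi^l} \le (1+\norm u)\norm{W^l}$. If $\chi$ is a pole of order $n$, then $\norm{V_\chi^l}$ grows like $l^{n-1}$ by Lemma~\ref{lem:averages}. This proves the bound on the pole order in Corollary~\ref{cor:ns}.

The next lemma is modelled on the chain of ideals that Lotz and Schaefer \cite{LotzSchaefer} use for positive operators.

\begin{lemma}
\label{lem:chain}
Under {\upshape (I)} there are closed ideals $\{0\} = J_{-1} \subseteq J_0 \subseteq \dots \subseteq J_p = E$ and a time $t_1 > 0$ with the following properties. Each $J_j$ is invariant under $T_t$ for all $t \ge t_1$. For every choice of $t_0 \ge t_1$, the operator $W$ induces a power bounded operator on each $J_j/J_{j-1}$.
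\end{lemma}

\begin{proof}
If $(T_t)$ is bounded, take $p = 0$. Otherwise let $p$ be the pole order and $P$ the spectral projection, and put
\[
J_j = \{x \in E : \Delta^jP\abs x = 0\} \qquad (0 \le j \le p).
\]
These sets are closed and increasing, and $J_p = E$. For any $t_0 > 0$, Lemma~\ref{lem:averages} gives
\begin{equation}
\label{eq:expansion}
W^l = \sum_{i=0}^{p-1} \binom{l}{i}(W-I)^iP + o(1) \qquad (l \to \infty)
\end{equation}
in operator norm, and shows that $x \in J_j$ if and only if $\norm{W^l\abs x} = o(l^j)$. For each $y \ge 0$ we have $W^ly \ge 0$ for large $l$. So if $\abs x \le \abs y + \abs z$, then $0 \le W^l\abs x \le W^l\abs y + W^l\abs z$ for large $l$. Hence $J_j$ is an ideal.

Let $0 \le x \in J_j$. For large $t$ we have $T_tx \ge 0$ and $\Delta^jPT_tx = 0$, so $T_tx \in J_j$. The closed subspaces $\{x \in J_j : T_tx \in J_j \text{ for all } t \ge n\}$ therefore cover $J_j$. By Baire's theorem, one of them equals $J_j$. This yields $t_1$.

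Let $t_0 \ge t_1$. On $J_0$ the powers of $W$ tend strongly to $0$, so let $j \ge 1$. On $J_j$, the operator $Q = (W-I)^{j-1}P$ is the strong limit of $\binom{l}{j-1}^{-1}W^l$. It is thus positive on $J_j$ and satisfies $QW = Q$ there. So $q(x) = \norm{Q\abs x}$ is a continuous seminorm on $J_j$ with kernel $J_{j-1}$. For $0 \le x \in J_j$ and large $l$ we have $q(W^lx) = \norm{QW^lx} = q(x)$.

The vectors $(W-I)^iPx$ lie in $J_j$ by Proposition~\ref{prop:mu}(b). By \eqref{eq:expansion}, they are the coefficients of a polynomial in $l$ that is bounded with respect to $q$. Those with $i \ge 1$ must therefore lie in $J_{j-1}$. So the powers of $W$ converge strongly on $J_j/J_{j-1}$ and are bounded.
\end{proof}

For the last lemma, let $(T_t)_{t \ge t_0}$ be an individually eventually positive family of real operators on a Banach lattice $F$, with $T_sT_t = T_{s+t}$. A \emph{trajectory} is a map $\phi: \bbS \to F'$ such that
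\[
\phi(t) = T_s'\phi(t+s) \qquad \text{for all } s,t \in \bbS \text{ with } s \ge t_0.
\]
Real and imaginary parts of trajectories are trajectories. We order the real trajectories pointwise. The translations $\theta_s\phi = \phi(\cdot - s)$, $s \in \bbS$, are then order automorphisms.

\begin{lemma}
\label{lem:trajectories}
Let $\phi$ be a real trajectory such that $\limsup_{n\to\infty} \dual{\abs{\phi(n)}}{T_{n-t}x} < \infty$ for all $t \in \bbS$ and $x \in F_+$. Then $\phi$ and $-\phi$ have a supremum $\widetilde\phi$ among the real trajectories, given by
\[
\dual{\widetilde\phi(t)}{x} = \lim_{n \to \calU} \dual{\abs{\phi(n)}}{T_{n-t}x}.
\]
\end{lemma}

\begin{proof}
Let $x \ge 0$. For large $n$ we have $T_{n-t}x \ge 0$, and hence
\[
\dual{\abs{\phi(n)}}{T_{n-t}x} \ge \pm\dual{\phi(n)}{T_{n-t}x} = \pm\dual{\phi(t)}{x}.
\]
So the formula defines a positive, hence continuous, functional $\widetilde\phi(t) \ge \pm\phi(t)$. The semigroup law shows that $\widetilde\phi$ is a trajectory. If $\eta \ge \pm\phi$ is a real trajectory, then $\eta(n) \ge \abs{\phi(n)}$. Thus $\dual{\abs{\phi(n)}}{T_{n-t}x} \le \dual{\eta(t)}{x}$ for large $n$, and so $\widetilde\phi \le \eta$.
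\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under {\upshape (I)}]
Each quotient $F = J_j/J_{j-1}$ from Lemma~\ref{lem:chain} has order continuous norm, and $(T_t)_{t \ge t_1}$ induces an individually eventually positive family on it. Choose $t_0 \ge t_1$ so large that the conclusion of Lemma~\ref{lem:baire} holds on all these quotients.

Fix one quotient $F$, keep the same symbols for the induced operators, and let $m_F(\chi)$ be the value of $\mu(V_\chi)$ on $F$. By Proposition~\ref{prop:mu}(b), $m$ is the sum of the finitely many functions $m_F$, and $\sigma(V_\chi) \subseteq \bbD \cup \{1\}$ also holds on $F$. It suffices to prove (E) for $m_F$, and the formula in (F) for $m_F$ on the set $\Lambda = \{\chi : m(\chi) < \infty\}$.

For $v \in F_+$ write $[v] = \{x \in F : \abs x \le v\}$. By \eqref{eq:powers} and the power boundedness of $W$, there is $M \ge 1$ such that, for all $\chi$, $l \ge 0$ and $v \ge 0$,
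\begin{equation}
\label{eq:intervals}
V_\chi^l[v] \subseteq [w] \qquad \text{for some } w \in F_+ \text{ with } \norm w \le M\norm v .
\end{equation}
In particular, each $V_\chi$ is power bounded on $F$.

\smallskip
\emph{Proof of {\upshape (E)}.} Let $B_F$ be the closed unit ball of $F$. Let $\calN$ be the closed ideal in $\ell^\infty(B_F;F)$ generated by the constant functions, and let $\widehat F$ be the quotient. (Its norm is the measure of non-semicompactness of \cite{dPS}; a related use of order bounded parts occurs in \cite{Glueck2020}.)

The operators $\Phi(b)$ act pointwise on $\ell^\infty(B_F;F)$ and leave $\calN$ invariant by \eqref{eq:baire}. For $b \ge 0$ and $v \ge 0$, inequality \eqref{eq:baire} with $x = 0$ gives $\Phi(b)v \ge -\norm v\,\Phi(b)u$. So the induced map $\widehat\Phi$ is a system on $\widehat F$.

Assume that $m_F(\chi^k) < \infty$. Then the powers of $V_{\chi^k}$ converge in norm to an operator of finite rank, and such an operator maps $\ell^\infty(B_F;F)$ into $\calN$. Hence $m_{\widehat\Phi}(\chi^k) = 0$, and Proposition~\ref{prop:systems}(a) gives $m_{\widehat\Phi}(\chi) = 0$. Write $V = V_\chi$. The induced operator $\widehat V$ has no unimodular spectral value other than possibly $1$, by Proposition~\ref{prop:mu}(b). So $r(\widehat V) < 1$, and $\norm{\widehat V^n} < \frac12$ for some $n \ge 1$.

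Applying $\widehat V^n$ to the class of the inclusion $B_F \to F$, we find $v \in F_+$ such that $V^nB_F \subseteq [v] + \frac12B_F$. By induction and \eqref{eq:intervals},
\[
V^{nl}B_F \subseteq \sum_{i=0}^{l-1} 2^{-i}V^{n(l-1-i)}[v] + 2^{-l}B_F \subseteq [v_l] + 2^{-l}B_F,
\]
where $v_1 = v$ and $\norm{v_l} \le 2M\norm v$. Let $X = \Fix V^\calU \subseteq F^\calU$. Every $f$ in the unit ball of $X$ then satisfies
\begin{equation}
\label{eq:almost}
\norm{(\abs f - v_l)^+} \le 2^{-l} \qquad (l \ge 1).
\end{equation}
Letting $l \to \infty$, we see that the supremum of the moduli of finitely many such vectors has norm at most $2M\norm v$. For $f_1,\dots,f_N \in X$ we have $\sum_i\abs{f_i} \le 2\sup_\epsilon\abs{\sum_i\epsilon_if_i}$, where $\epsilon$ runs through $\{-1,1\}^N$. Therefore
\[
\Big\lVert \sum_i \abs{f_i} \Big\rVert \le 4M\norm v\, \max_\epsilon \Big\lVert \sum_i \epsilon_if_i \Big\rVert .
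\]

Since the norm of $F$ is order continuous, there is $\rho \in F'_+$ with $\norm y \le \frac14 + \dual{\rho}{y}$ for all $y \in [0,v]$; see \cite[Theorem~4.18]{AB}. This inequality passes to the ultrapower. Together with \eqref{eq:almost} for $l = 1$, it gives $\norm f \le 4\dual{\rho^\calU}{\abs f}$ for all $f \in X$. Consequently,
\[
\sum_i \norm{f_i} \le 16M\norm v\norm\rho\, \max_\epsilon \Big\lVert \sum_i \epsilon_if_i \Big\rVert .
\]
Every unconditionally convergent series in $X$ thus converges absolutely. By the Dvoretzky--Rogers theorem, $\dim X < \infty$. As recalled in the appendix, this means that $m_F(\chi) < \infty$.

\smallskip
\emph{Proof of {\upshape (F)}.} For $\chi \in \Gamma$ let
\[
X_\chi = \{\xi \in F' : T_t'\xi = \chi(t)\xi \text{ for all } t \ge t_0\}.
\]
Then $X_\chi = \Fix V_\chi'$: one inclusion is clear, and the other follows from Lemma~\ref{lem:averages}(c). Since $V_\chi$ is power bounded, $m_F(\chi) = \dim X_\chi$ for $\chi \in \Lambda$. Only countably many of these finite-dimensional spaces are non-zero, so they all lie in the principal ideal of some $\psi_0 \in F'_+$.

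Let $\psi$ be a weak$^*$ cluster point of the Ces\`aro means of $((W')^l\psi_0)_l$. Then $0 \le \psi \in \Fix W' = X_{\one}$. If $\xi \in X_\chi$ and $\abs\xi \le c\psi_0$, then for $x \ge 0$ and large $t$,
\[
\abs{\dual{\xi}{x}} = \abs{\dual{\xi}{T_tx}} \le c\dual{\psi_0}{T_tx}.
\]
Averaging gives $\abs\xi \le c\psi$. If $\psi = 0$, then $m_F$ vanishes on $\Lambda$ and we are done. So let $\psi \ne 0$.

Let $Z$ be the space of trajectories $\phi$ for which there is $c$ with $\abs{\phi(t)} \le c\psi$ for all $t$. By Lemma~\ref{lem:trajectories}, its real part is a vector lattice. The constant trajectory $\psi$ is an order unit, and the order unit norm is complete. By Kakutani's theorem, we may identify $Z$ with $C(\Omega)$ for a compact space $\Omega$, with $\psi$ as the unit. The translations $\theta_s$ are unital order automorphisms, hence $*$-automorphisms. Put
\[
Z_\chi = \{\phi \in Z : \theta_s\phi = \chi(s)\phi \text{ for all } s \in \bbS\}.
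\]
For $\chi \in \Lambda$, this space consists of the maps $t \mapsto \overline{\chi(t)}\,\xi$ with $\xi \in X_\chi$. So $\dim Z_\chi = m_F(\chi)$. In the algebra $C(\Omega)$ we have $Z_\chi Z_\eta \subseteq Z_{\chi\eta}$ and $Z_\chi^* = Z_{\overline\chi}$.

Let $(e_j)$ be the family of non-zero projections in the $C^*$-algebra $Z_{\one}$ that satisfy $e_jZ_{\one} = \bbC e_j$. They are pairwise orthogonal. If $0 \ne \phi \in e_jZ_\chi$, then $\phi\phi^*$ is a non-zero multiple of $e_j$. It follows that $\dim e_jZ_\chi \le 1$ and that $G_j = \{\chi : e_jZ_\chi \ne \{0\}\}$ is a group.

For $\chi \in \Lambda$, the span of $Z_\chi Z_\chi^*$ is a finite-dimensional ideal of $Z_{\one}$, so it is spanned by finitely many $e_j$. Their sum acts as the identity on $Z_\chi$. Thus $Z_\chi = \bigoplus_j e_jZ_\chi$, and $m_F(\chi) = \#\{j : \chi \in G_j\}$.
\end{proof}

\section{Convergence of eventually positive semigroups}
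\label{sec:convergence}

A $C_0$-semigroup with $\omega(A) > -\infty$ is \emph{norm continuous at infinity} if, after rescaling to $\omega(A) = 0$,
\[
\lim_{t \to \infty}\, \limsup_{s \to 0}\, \norm{e^{(t+s)A} - e^{tA}} = 0 .
\]
In this case $s(A) = \omega(A)$ and the peripheral spectrum of $A$ is bounded \cite[Corollary~1.4 and Theorem~1.9]{MM}.

For positive semigroups, the following characterization is due to Thieme \cite[Theorem~3.4]{Thieme}. For uniformly eventually positive semigroups, it was proved in \cite[Theorems~5.1 and~5.2]{AG} under the additional assumption that the rescaled semigroup is bounded or that the spectral space is finite-dimensional.

\begin{theorem}[Uniform convergence]
\label{thm:uniform}
Let $(e^{tA})_{t \ge 0}$ be a $C_0$-semigroup on $E$ with $s(A) > -\infty$. Assume that it is uniformly eventually positive, or that it is individually eventually positive and $E$ has order continuous norm. The following are equivalent:
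\begin{enumerate}[\upshape (i)]
\item The operators $e^{t(A-s(A)I)}$ converge in operator norm as $t \to \infty$.
\item The semigroup is norm continuous at infinity and $s(A)$ is a first order pole of the resolvent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s(A) = 0$. For any $C_0$-semigroup on a Banach space, (i) is equivalent to (ii) together with $\sigma(A) \cap i\bbR = \{0\}$. This is \cite[Theorem~2.7]{Thieme}, in the formulation of \cite[Section~5]{AG}. If (ii) holds, then $\sigma(A) \cap i\bbR$ is bounded, and by Theorem~\ref{thm:main} it is a union of subgroups of $i\bbR$. So it equals $\{0\}$.
\end{proof}

Example~\ref{ex:c} satisfies (ii) but not (i), so order continuity cannot be omitted. For strong convergence, on the other hand, no assumption on the norm is needed.

\begin{theorem}[Strong convergence]
\label{thm:strong}
Let $(e^{tA})_{t \ge 0}$ be a bounded, individually eventually positive $C_0$-semigroup on $E$. Assume that $\sigma(A)$ contains no non-zero subgroup of $i\bbR$. Then
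\[
\lim_{t \to \infty} \norm{e^{(t+s)A}x - e^{tA}x} = 0 \qquad \text{for all } x \in E \text{ and } s \ge 0.
\]
In particular, the semigroup converges strongly if and only if it is mean ergodic.
\end{theorem}

The spectral assumption holds for every bounded semigroup that is norm continuous at infinity. Thus \cite[Theorem~3.1]{AG} remains true under individual eventual positivity.

\begin{proof}
Write $T_t = e^{tA}$ and $M = \sup_t\norm{T_t}$. By Lemma~\ref{lem:baire}, $T_t$ is real for all $t \ge t_0$, say. Let $Z$ be the space of norm bounded trajectories. Each $\phi \in Z$ satisfies $(\theta_s\phi)(t) = T_s'\phi(t)$ for all $s \ge 0$, because $T_s'\phi(t) = T_{s+t_0}'\phi(t+t_0) = \phi(t-s)$.

By Lemma~\ref{lem:trajectories}, the real part of $Z$ is a vector lattice, and $\norm\phi_\infty \le \norm{\widetilde\phi}_\infty \le M\norm\phi_\infty$ for real $\phi$. So $Z$ is a complex Banach lattice under an equivalent norm, and the $\theta_s$ are isometric lattice automorphisms. The elements $\phi$ for which $s \mapsto \theta_s\phi$ is norm continuous form a closed sublattice $Z^0$. On $Z^0$ the translations are a positive isometric $C_0$-group. Let $B$ be its generator.

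Taking Laplace transforms gives $(\Res(w,B)\phi)(t) = \Res(w,A)'\phi(t)$ for $\re w > 0$. So $\Res(\cdot,B)$ is bounded near every point of $i\bbR \setminus \sigma(A)$, and hence $\sigma(B) \subseteq \sigma(A) \cap i\bbR$. By Theorem~\ref{thm:main}, $\sigma(B)$ is a union of subgroups of $i\bbR$, so $\sigma(B) \subseteq \{0\}$. Gelfand's theorem says that a bounded $C_0$-group with this property consists of the identity \cite[Section~4.4]{ABHN}. Thus every trajectory in $Z^0$ is constant.

If $\phi \in Z$, then $\Res(1,A)'\phi(\cdot) \in Z^0$, since $s \mapsto T_s\Res(1,A)$ is norm continuous. As $\Res(1,A)'$ is injective, $\phi$ is constant as well.

Now fix $x$ and $s$, and let $\alpha = \limsup_{t\to\infty} \norm{T_t(T_s - I)x}$. Choose $r_n \to \infty$ and functionals $\xi_n$ of norm at most one with $\dual{\xi_n}{T_{r_n}(T_s-I)x} \to \alpha$. The weak$^*$ limits $\phi(t) = \lim_{n \to \calU} T_{r_n-t}'\xi_n$ define a bounded trajectory. Therefore $\alpha = \dual{\phi(-s) - \phi(0)}{x} = 0$.

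If the semigroup is mean ergodic, then $E$ is the direct sum of its fixed space and the closed span of the vectors $(T_s-I)x$. So the semigroup converges strongly. The converse is clear.
\end{proof}

\appendix

\section{Multiplicities and Riesz points of linear operators}

Let $S$ be a bounded operator on a complex Banach space $X$ with $r(S) \le 1$. Then $1$ lies in the closure of the resolvent set. Hence $\mu(S) < \infty$ if and only if $I - S$ is a Fredholm operator, and this holds if and only if $\Fix S^\calU$ is finite-dimensional; for the ultrapower criterion see \cite[Proposition~A.2]{AG}. If $\mu(S) \ge 1$, then $1$ is an eigenvalue of $S^\calU$ \cite[Theorem~V.1.4]{Schaefer}.

We also use Vesentini's theorem: the spectral radius of a holomorphic function with values in a Banach algebra is subharmonic \cite[Theorem~3.4.7]{Aupetit}. Part (d) below is a version with multiplicities of its consequence \cite[Proposition~2.2]{Dobrick}.

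\begin{proposition}
\label{prop:mu}
Let $S \in \calL(X)$ and $r(S) \le 1$.
\begin{enumerate}[\upshape (a)]
\item We have $\mu(S) = \mu(S') = \mu(S^\calU)$.
\item If $Y$ is a closed $S$-invariant subspace, then $\mu(S) = \mu(S|_Y) + \mu(S_{X/Y})$. In particular, the unimodular spectral values of $S|_Y$ and $S_{X/Y}$ lie in $\sigma(S)$. If $1$ is a pole of $\Res(\cdot,S)$, its spectral projection leaves $Y$ invariant.
\item If $S_n \to S$ in norm and $r(S_n) \le 1$, then $\limsup_n \mu(S_n) \le \mu(S)$.
\item Let $\Omega \subseteq \bbC$ be open and connected, and let $S(\cdot): \Omega \to \calL(X)$ be holomorphic with $r(S(z)) \le 1$ for all $z$. Then $\mu(S(z))$ does not depend on $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Duals and ultrapowers preserve the spectrum, the poles of the resolvent, and the rank in $\bbN_0 \cup \{\infty\}$ of the spectral projections.

(b) The resolvent leaves $Y$ invariant for $\abs z > 1$. If $1$ is at most a pole, the identity theorem shows that it also does so in a punctured disc around $1$. The resolvent and the spectral projection of $S$ then induce those of $S|_Y$ and $S_{X/Y}$, and the ranks of the projections add up. This settles the case $\mu(S) < \infty$. Conversely, if both summands are finite, then $I - S$ has finite-dimensional kernel and cokernel by the snake lemma, so $\mu(S) < \infty$. The statement on unimodular spectral values follows by rotating $S$.

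(c) Let $d = \mu(S) < \infty$ and choose a small circle around $1$ that separates $1$ from the rest of $\sigma(S)$. For large $n$, the spectral projection of $S_n$ associated with this circle has rank $d$. So $\mu(S_n) \le d$.

(d) By Vesentini's theorem in the Calkin algebra, the essential spectral radius of $I + S(z)$ is subharmonic in $z$. It is at most $2$, and it equals $2$ exactly when $\mu(S(z)) = \infty$. By the maximum principle, $\mu(S(z))$ is infinite everywhere or finite everywhere.

In the second case, fix $z_0$ and put $d = \mu(S(z_0))$. For $z$ near $z_0$, the spectral projection $P(z)$ associated with a small circle around $1$ is holomorphic and has rank $d$. The holomorphic function $z \mapsto \operatorname{tr}(S(z)P(z))$ is a sum of $d$ eigenvalues in $\overline{\bbD}$, and it takes the value $d$ at $z_0$. By the maximum principle it is constant, so all $d$ eigenvalues equal $1$. Thus $\mu(S(z))$ is locally constant, and hence constant.
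\end{proof}

\end{document}
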